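\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\CS}{{\rm CS}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\Large \bf STRONG COUPLING IN FULLY NONLINEAR\\[2mm] MINIMAL MASSIVE GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.25cm
\begin{abstract}
\noindent
We determine where 3D Anti de Sitter Minimal Massive Gravity is strongly coupled. Porrati and Sheng argued that diagrams with $E$ legs and more than $E+1$ loops diverge at the chiral point $c_-=0$, and that the regime $c_+\gg c_-$ has no strong coupling problem. We show that the two conclusions must be exchanged. Near the chiral point, bulk correlators with an ultraviolet cutoff are analytic in $c_-$ at every loop order, although the bulk mode does not decouple. For a generic AdS vacuum we find that the short-distance limit of the theory is a cubic Galileon, and we obtain its strong coupling scale in closed form. This scale is finite at the chiral point and vanishes when $c_+\to\infty$ at fixed $c_-$ and fixed deformation parameter $\alpha$. In the latter regime the bulk mode is described by a first-order $SL(2,\mathbb{R})$ sigma model whose coupling is proportional to $c_+/c_-^2$. We compute the leading two-particle binding energy in this model and find that it grows with the same ratio.
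\end{abstract}
\end{titlepage}

\section{Introduction}\label{s1}

Three-dimensional gravity with cosmological constant $-1/l^2$ is one of the simplest settings for holography. Einstein's theory is a Chern-Simons theory~\cite{CS}, and its excitations around $AdS_3$ live on the boundary, where they generate two Virasoro algebras~\cite{BH}. Topologically Massive Gravity (TMG)~\cite{TMG} adds one bulk degree of freedom and makes the central charges $c_\pm$ unequal. Its bulk mode, however, is a ghost when both charges are positive. Minimal Massive Gravity (MMG)~\cite{MMG} deforms TMG by a term with a dimensionless coefficient $\alpha$. It has a region of parameters, called the unitary region, where $c_\pm>0$ and the bulk mode is neither a ghost nor a tachyon~\cite{MMG,redux}.

These conditions do not say whether the interactions are weak. Porrati and Sheng~\cite{PS} addressed that question by expanding the full action in the fields $f_+,f_-,q$ that diagonalize its quadratic part. They concluded that:
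\begin{enumerate}
\item At the chiral point $c_-=0$, the modes $f_+$ and $q$ decouple from $f_-$.
\item Near that point, a diagram with $E$ external $f_-$ legs and $L$ loops can scale as $c_-^{\,1+E-L}$, so the theory is strongly coupled for $L>E+1$. They left open whether counterterms can cancel these poles.
\item For $c_+/c_-\to\infty$ at fixed $\alpha$ there is no strong coupling.
\end{enumerate}
In this letter we show that the poles cancel to all loop orders without counterterms. We then compute the actual strong coupling scale $\Lambda_s$. In the unitary region, with $c_+>c_-$, it is
\begin{equation}\label{main}
(\Lambda_s l)^5=\Delta(\Delta-2)(\Delta-1)^3\,\frac{c_+c_-(c_+-c_-)}{\left[\Delta c_+-(\Delta-2)c_-\right]^2},
\end{equation}
where $\Delta$ is the dimension of the operator dual to the massive graviton. This scale vanishes in the limit of item 3, taken at fixed $c_-$. We also find that the decoupling in item 1 is an effect of a singular change of variables.

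Several earlier results are close to ours. Logarithmic modes at the chiral point are known in TMG~\cite{GJ,GKP} and in MMG~\cite{logMMG}, and they have recently been studied in higher-derivative relatives of MMG~\cite{recent}. For critical TMG, tree-level correlators and the one-loop partition function are known~\cite{logcorr}. We use the St\"uckelberg method of~\cite{AGS}, applied to the MMG action of~\cite{DGRS}. The cubic Galileon~\cite{gal} was found in New Massive Gravity in~\cite{NMGdec}. A different St\"uckelberg vector was introduced for MMG in~\cite{CDS}, starting from a flat-space Goldstone model whose scalar mode has a quartic interaction of Galileon type~\cite{BS}. In four-dimensional massive gravity, the massless limit on AdS is known to leave a self-interacting massive vector~\cite{dRHJ}, and holographic consequences of the associated cutoff are discussed in~\cite{Bachas}. To our knowledge, the all-loop statement, the scale~\eqref{main}, and the sigma model and binding energy of section~\ref{s6} are new.

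Section~\ref{s2} reviews the action and puts it in a St\"uckelberg form that is exact in the fields. Section~\ref{s3} examines the chiral point. Section~\ref{s4} proves that perturbation theory is analytic around it. Section~\ref{s5} derives the Galileon limit and $\Lambda_s$. Section~\ref{s6} treats the regime $c_+\gg c_-$ at finite $AdS_3$ radius.

\section{The MMG action and its $AdS_3$ vacua}\label{s2}

We use the vector notation of~\cite{MMG}, in which $(X\times Y)_a=\epsilon_{abc}X^b\wedge Y^c$ and $X\cdot Y=X^a\wedge Y_a$. The signature is mostly plus, $\epsilon^{012}=1$, and $\vol=e^0\wedge e^1\wedge e^2$. For a one-form $X^b=e^aX_a{}^b$ we write $[X]=X_a{}^a$, so that $(e\times e)\cdot X=-2[X]\,\vol$.

The action is\footnote{Ref.~\cite{PS} writes $16\pi G$. Our normalization is the one that gives the central charges~\eqref{cpm}.} $I=(8\pi G)^{-1}\int L$, with
\begin{equation}\label{L}
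L=-\sigma\, e\cdot R(\omega)+\frac{\Lambda_0}{6}\,e\cdot e\times e+h\cdot T(\omega)+\frac{\alpha}{2}\,e\cdot h\times h+\frac{1}{2\mu}\CS(\omega).
\end{equation}
Here $T(\omega)=de+\omega\times e$, $R(\omega)=d\omega+\frac12\omega\times\omega$ and $\CS(\omega)=\omega\cdot d\omega+\frac13\omega\cdot\omega\times\omega$. Ref.~\cite{PS} sets $\sigma=1$, while we leave it free. The definition of MMG requires
\begin{equation}
b\equiv1+\sigma\alpha\neq0 .
\end{equation}
An $AdS_3$ vacuum has $h=C\mu e$, where
\begin{equation}\label{vac}
\frac{1}{\mu^2l^2}=\alpha^2C^2+2bC,\qquad \Lambda_0=\mu^2(\alpha C^2-2\sigma bC).
\end{equation}
Its central charges and its graviton mass parameter are~\cite{MMG}
\begin{equation}\label{cpm}
c_\pm=\frac{3l}{2G}\Sigma_\pm,\qquad \Sigma_\pm=\sigma+\alpha C\pm\frac1{\mu l},\qquad M=\mu(\sigma b-\alpha C).
\end{equation}
With $z_\pm=1+\alpha\Sigma_\pm$, the first of eqs.~\eqref{vac} gives
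\begin{equation}\label{ids}
z_+z_-=b^2,\qquad M\mp l^{-1}=\mu z_\pm\Sigma_\mp .
\end{equation}
We take $\mu>0$. In the unitary region one then has $\alpha<0$ and $lM<-1$~\cite{redux}, and $\Delta=1-lM$.

In terms of $\Omega=\omega+\alpha h$ and $p=h-C\mu e$, the exact field equations, eqs.~(2.7) of~\cite{MMG}, read
\begin{equation}\label{eom}
T(\Omega)=0,\qquad R(\Omega)+\frac{e\times e}{2l^2}+\mu b^2\,e\times p=0,\qquad Dp+M\,e\times p-\frac\alpha2\,p\times p=0,
\end{equation}
where $D=d+\Omega\times$. The second equation says that
\begin{equation}\label{pS}
p_{\mu\nu}=-\frac1{\mu b^2}\Big(S_{\mu\nu}+\frac{g_{\mu\nu}}{2l^2}\Big),
\end{equation}
with $S_{\mu\nu}$ the Schouten tensor. We denote background fields by a bar and set $e=\bar e+k$ and $\Omega=\bar\Omega+v$.

\subsection{Alternative formulation}\label{s2.1}

Let $\alpha\neq0$. Up to a total derivative, the terms of~\eqref{L} that contain $h$ equal $\alpha^{-1}e\cdot[R(\Omega)-R(\omega)]$. The shift $\omega=\varpi+(\mu b/\alpha)e$ then removes the term $e\cdot R(\omega)$ and gives the action of~\cite{DGRS},
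\begin{equation}
L=\frac1\alpha\, e\cdot R(\Omega)+\frac16\Big(\frac1{\alpha l^2}-2\tau n\Big)e\cdot e\times e+\frac1{2\mu}\CS(\varpi)-\frac\tau2\,e\cdot T(\varpi).
\end{equation}
The new constants, and two relations that follow from~\eqref{vac} and~\eqref{cpm}, are
\begin{equation}\label{taun}
\tau=\frac{\mu b^2}{\alpha^2},\qquad n=\frac\mu\alpha(b+\alpha^2C),\qquad n^2=l^{-2}+\mu\tau,\qquad M=\alpha\tau-n .
\end{equation}
Now $\Omega$ can be eliminated by its own field equation, which makes it the Levi-Civita connection. With $\cR$ the Ricci scalar,
\begin{equation}\label{L2}
L=-\frac1{2\alpha}\Big(\cR+\frac2{l^2}\Big)\vol+\frac1{2\mu}\CS(\varpi)+\tau\big([\varpi-\Omega]+2n\big)\vol .
\end{equation}
We write $\varpi=\Omega-ne+w$. In the previous variables $w=-\alpha p$, so $w$ vanishes in the vacuum.

Only the last term of~\eqref{L2} prevents us from rotating $e$ and $\varpi$ by independent local Lorentz transformations. We restore this symmetry by replacing $\varpi$ with $\varpi^g=g^{-1}dg+g^{-1}\varpi g$. Here $\varpi=\frac12\varpi^a\gamma_a$, $\gamma_a\gamma_b=\eta_{ab}+\epsilon_{abc}\gamma^c$, and
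\begin{equation}
g=r+\theta^a\gamma_a\in SL(2,\mathbb{R}),\qquad r=\sqrt{1+\theta^2}.
\end{equation}
For $g$ near the identity the Chern-Simons form changes by a total derivative. In the last term we have $\varpi^g-\Omega=g^{-1}Dg+g^{-1}(w-ne)g$, with
\begin{align}
g^{-1}Dg&=2\,(rD\theta-\theta\,dr-\theta\times D\theta),\\
g^{-1}Xg&=(1+2\theta^2)X+2r\,X\times\theta-2(\theta\cdot X)\,\theta .
\end{align}
After taking traces and integrating once by parts, we obtain $L\to L+L_\theta$, where
\begin{equation}\label{Ltheta}
L_\theta=2\tau\Big\{\theta\cdot\curl\theta-2n\,\theta^2+2r\,\nabla\!\cdot\theta+r\,\epsilon^{abc}w_{ab}\theta_c+\theta^2[w]-\theta^a\theta^bw_{ab}\Big\}\vol
\end{equation}
and $(\curl\theta)^a=\epsilon^{abc}\nabla_b\theta_c$. No expansion has been made. Sections~\ref{s5} and~\ref{s6} study two limits of this Lagrangian.

\section{The chiral point}\label{s3}

The diagonal fields of~\cite{MMG,PS} are defined by
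\begin{equation}\label{diag}
k=l(f_++f_-)+\frac q\mu,\qquad v=f_+-f_-+\frac M\mu q,\qquad p=\Sigma_+\Sigma_-\,q .
\end{equation}
By~\eqref{ids}, $\pm2f_\pm$ are the fluctuations of the connections
\begin{equation}\label{Apm}
A_\pm=\Omega\pm\frac el-\frac{z_\mp}{\Sigma_\mp}\,p .
\end{equation}
Set $\eta=\Sigma_-$. At the chiral point $\eta=0$ we have $lM=1$, $\Sigma_+=2/\mu l$, $z_-=1$ and $z_+=b^2$.

The field $f_-$ is a regular combination of $k,v,p$ at $\eta=0$, but $f_+$ and $q$ are not. At that point the map~\eqref{diag} has rank two, and its image is $p=0$. Sending $\eta\to0$ at fixed $f_\pm$ and $q$ therefore evaluates the action on the subspace $p=0$. On this subspace $L=\frac l4[\Sigma_+\CS(A_-)-\Sigma_-\CS(A_+)]$, which explains why a single Chern-Simons action was found in~\cite{PS}.

The theory has other configurations. Eqs.~\eqref{eom} and~\eqref{ids} give, for all values of the parameters,
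\begin{equation}\label{FA}
R(A_-)=\frac{z_+}{2\Sigma_+^2}\;p\times p\qquad\xrightarrow{\ \eta\to0\ }\qquad\frac{(\mu lb)^2}{8}\;p\times p .
\end{equation}
The source vanishes only where $p_{\mu\nu}$ has rank at most one. Linearized solutions with $p\ne0$ exist at $\eta=0$; they are the logarithmic modes~\cite{GJ,logMMG}. For them $p_{\mu\nu}$ is symmetric and traceless. If it has rank one at some point, then $p_{\mu\nu}=\pm N_\mu N_\nu$ there, with $N$ null. Adding the image of the solution under an isometry that fixes the point and changes the direction of $N$ gives a solution of rank two. For $\alpha\neq0$ there is also an exact solution of rank three, namely $p=(2M/\alpha)e$ on a space of constant curvature.

So the bulk mode sources $f_-$ with finite strength at the chiral point. One may try to exclude it by boundary conditions, as in chiral TMG~\cite{MSS}, but the limit $\eta\to0$ does not do so by itself.

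\section{Loops near the chiral point}\label{s4}

We keep $l$ and $G$ fixed and let the other parameters be analytic functions of $\eta$, with $\mu$ and $b$ nonzero at $\eta=0$. The family used in~\cite{PS}, with $\sigma=1$ and $\mu$ fixed, is of this kind. We use the Feynman rules of the first-order action, as in~\cite{PS}, but we work with $k,v,p$. The cubic vertices are then analytic in $\eta$. What must be checked is the propagator and the convergence of the integrals over $AdS_3$.

\subsection{The propagator}

We fix local Lorentz transformations and diffeomorphisms by imposing, with Lagrange multipliers,
\begin{equation}\label{gauge}
k_{[\mu\nu]}=0,\qquad \nabla^\mu\big(k_{\mu\nu}-\tfrac13\bar g_{\mu\nu}[k]\big)=0 .
\end{equation}
In this section $\nabla$ is the background derivative. Thus $k_{\mu\nu}=k^T_{\mu\nu}+\psi\bar g_{\mu\nu}$, where the superscript $T$ means transverse and traceless. The conditions involve only the dreibein, so the ghost action does not depend on $\eta$. The Lorentz ghost is algebraic, and the kinetic operator of the diffeomorphism ghost is
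\begin{equation}
(Q\zeta)_\mu=-\nabla^2\zeta_\mu-\tfrac13\nabla_\mu\nabla\!\cdot\zeta+2l^{-2}\zeta_\mu .
\end{equation}
The projector on transverse traceless tensors is also built from $Q^{-1}$.

The linearizations of~\eqref{eom} are
\begin{equation}
E_1=\bar Dk+\bar e\times v,\qquad E_2=\bar Dv+\frac{\bar e\times k}{l^2}+\mu b^2\,\bar e\times p,\qquad E_3=\bar Dp+M\bar e\times p .
\end{equation}
They are related to the variations of the quadratic action by the $3\times3$ kinetic matrix of~\eqref{L}, whose determinant is $-1/\mu$. For a one-form $X$ we have $\bar e\times(\bar e\times X)=\bar e\,(\bar e\cdot X)=-l^2\bar D^2X$. Hence, with $Y=\bar e\,(\bar e\cdot p)$,
\begin{align}
\bar DE_1+\bar e\times E_2&=\mu b^2\,Y,\nonumber\\
\bar DE_2+l^{-2}\bar e\times E_1+\mu b^2\,\bar e\times E_3&=\mu b^2M\,Y,\label{noether}\\
\bar DE_3+M\bar e\times E_3&=(M^2-l^{-2})\,Y.\nonumber
\end{align}
Eliminating $Y$ leaves the Noether identities of the two gauge symmetries.

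Now add an arbitrary source. The Noether identities determine the Lagrange multipliers through $Q^{-1}$. What remains is to solve $E_i=J_i$ in the gauge~\eqref{gauge}, where the $J_i$ obey the Noether identities and depend analytically on $\eta$.

The map $\bar e\,\times$ from one-forms to two-forms is invertible. The first two equations therefore express $v$ and $p$ locally in terms of $k$, $J_1$ and $J_2$, with $\mu b^2$ as the only denominator. By~\eqref{pS}, the part of $p$ that depends on $k$ is $-\cS/\mu b^2$, where
\begin{equation}
\cS_{\mu\nu}=-(\nabla^2+2l^{-2})k^T_{\mu\nu}-\nabla_\mu\nabla_\nu\psi+l^{-2}\bar g_{\mu\nu}\psi .
\end{equation}
With $(\curl\cS)_{\mu\nu}=\epsilon_\mu{}^{\rho\lambda}\nabla_\rho\cS_{\lambda\nu}$, the dual of the third equation becomes
\begin{equation}\label{third}
\curl\cS+M(\cS-\bar g\,[\cS])=J,
\end{equation}
where $J$ is local in the $J_i$ and analytic in $\eta$.

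Once the first two equations hold, the Noether identities give $\bar e\times(E_3-J_3)=0$ and $\bar D(E_3-J_3)=0$. The difference of the two sides of~\eqref{third} is thus symmetric and divergence free, so it suffices to solve the trace and the transverse traceless part. Since ${\rm curl}^2=\nabla^2+3l^{-2}$ on transverse traceless tensors, the solution is
\begin{equation}\label{prop}
\psi=-\frac1{2M}\,\frac1{-\nabla^2+3l^{-2}}\,[J],\qquad
k^T=\frac{M-{\rm curl}}{(-\nabla^2-3l^{-2}+M^2)(-\nabla^2-2l^{-2})}\,J^T .
\end{equation}

As usual, we define the inverses by continuing to hyperbolic space $H^3$, where they act on square-integrable fields. For symmetric traceless $t$,
\begin{equation}
\int\Big(|\nabla t|^2-\frac3{l^2}|t|^2\Big)=\int\Big(\tfrac12|\nabla_\lambda t_{\mu\nu}-\nabla_\mu t_{\lambda\nu}|^2+|\nabla^\mu t_{\mu\nu}|^2\Big)\geq0 .
\end{equation}
At $lM=1$, therefore, $Q$ and all the operators inverted in~\eqref{prop} are elliptic and bounded below by $l^{-2}$. Their inverses are holomorphic for small $\eta$, and so is the full propagator.

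The poles of the diagonal basis come from the partial fraction
\begin{equation}\label{pf}
\frac1{({\rm curl}+l^{-1})({\rm curl}+M)}=\frac1{\mu z_+\eta}\left[\frac1{{\rm curl}+l^{-1}}-\frac1{{\rm curl}+M}\right].
\end{equation}
The two terms on the right are the exchanges of $f_+$ and $q$. Each is singular, but their sum is regular.

\subsection{Diagrams with any number of loops}

We regulate short distances by multiplying every propagator on both sides by $e^{\delta\nabla^2}$, with $\delta>0$. The regulated kernel $\mathcal G(x,y)$ is smooth and holomorphic in $\eta$. Its norm depends only on the geodesic distance $d$ between $x$ and $y$. In the rest of this section we set $l=1$.

We first bound the decay of $\mathcal G$. Conjugate the elliptic operators above by a smoothed version of $e^{\kappa d}$. This changes them by first-order operators of size $O(\kappa)$, so they remain invertible for some $\kappa>0$, uniformly in a disc $|\eta|\leq\eta_0$. This is the argument of Combes and Thomas~\cite{CT}. It follows that $\mathcal G(\cdot,y)$ and its derivatives are square integrable with weight $e^{2\kappa d}$. A shell of radius $d$ contains of order $e^{2d}$ disjoint unit balls, all equivalent under isometries. The Sobolev inequality on one of these balls gives
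\begin{equation}\label{decay}
|\mathcal G(x,y)|\leq {\rm const}\times e^{-(1+\kappa)d},
\end{equation}
with a constant that depends on $\delta$ but not on $\eta$.

The function $e^{-(1+\kappa)d}$ is square integrable on $H^3$. Convolution with it is also bounded on $L^2$. This follows from Schur's test with the positive spherical function $d/\sinh d$, because $\int_0^\infty e^{-(1+\kappa)x}\,x\sinh x\,dx$ is finite. By the Cauchy-Schwarz inequality, a chain of such functions, integrated over its interior points, is bounded uniformly in its two endpoints.

Consider a connected diagram with external points in the bulk, and suppose first that it has no tadpoles. Replace each line by the bound~\eqref{decay}. At the cost of a constant factor we may move all external points to one point $o$. The resulting graph cannot be disconnected by cutting one line. Such a graph can be built from $o$ by successively attaching chains whose endpoints, possibly equal, lie on the part already built~\cite{Robbins}. We integrate over the interior vertices of the last chain and obtain a bounded function, which we replace by its bound. Repeating this step removes all the chains. The integrand therefore has an integrable majorant independent of $\eta$, and its integral is holomorphic.

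Tadpoles are treated inductively, starting from the outermost ones. The head of a tadpole converges by the same argument, with its vertex of attachment playing the role of $o$. By symmetry it produces a source $J_i=j_i\,\bar e\times\bar e$, with holomorphic constants $j_i$. The response is the constant shift
\begin{equation}
v=j_1\,\bar e,\qquad p=\frac{j_3}M\,\bar e,\qquad k=\Big(j_2-\frac{\mu b^2j_3}M\Big)\bar e ,
\end{equation}
which is a bounded holomorphic insertion in the rest of the diagram. We have proved the following result.

\begin{quote}
{\em Every regulated diagram that contributes to a connected bulk correlator of $k,v,p$ is holomorphic in a disc $|\eta|<\eta_0$. The disc does not depend on the cutoff, the number of legs or the number of loops. In particular, correlators of $f_-$ contain no negative power of $c_-$ at any loop order.}
\end{quote}

For $\eta\neq0$, eq.~\eqref{diag} is just a change of basis. Each of our diagrams is then the sum, over all assignments of the labels $f_+,f_-,q$, of diagrams with the same graph in the same gauge. The power counting of~\cite{PS} estimates single terms of such a sum, and the negative powers cancel between them. They cancel already in the integrand, whatever $f_-$ wave functions are placed on the external legs.

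We do not claim that the limit $\delta\to0$ exists, since MMG has the ultraviolet divergences of an effective field theory. But the coefficient of each negative power of $\eta$ vanishes for every $\delta$, so no counterterm is needed to remove it.

\section{The strong coupling scale}\label{s5}

We now consider any $AdS_3$ vacuum with $\alpha\neq0$ and $M\neq0$, and study energies much larger than $\mu$, $|M|$ and $1/l$. We keep $\sigma,\alpha,C$ fixed and send $\varepsilon\to0$ with
\begin{equation}
\mu,\ l^{-1},\ M,\ n,\ \tau\ \propto\ \varepsilon,\qquad G\propto\varepsilon^4 .
\end{equation}
In $L+L_\theta$ we write $\varpi=\bar\varpi+B$ and $\theta_ae^a=d\phi+\xi$. The second substitution introduces a $U(1)$ gauge symmetry. We scale the fields as
\begin{equation}
\phi\sim\varepsilon,\qquad \xi\sim\varepsilon^{3/2},\qquad k\sim\varepsilon^2,\qquad B\sim\varepsilon^{5/2},
\end{equation}
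and use normal coordinates for the background. Terms of order $\varepsilon^4$ in the Lagrangian survive in the action, and terms of higher order drop out.

In~\eqref{L2} the linear terms vanish because the background is a solution. The flat kinetic terms of $k$ and $B$ are of order $\varepsilon^4$, and everything else is $O(\varepsilon^5)$.

In~\eqref{Ltheta}, two terms could be larger than $\varepsilon^4$. They are $\nabla\!\cdot\theta$ and the part of $\theta\cdot\curl\theta$ that contains $\phi$. Both are exact total derivatives. Next, $w=-v+O(\varepsilon^{5/2})$, where $v$ is now the linearized Levi-Civita connection. It obeys $\epsilon^{abc}\partial_cv_{ab}=-\frac12\cR^{(1)}$. The only surviving term with $w$ is therefore $-2\tau\epsilon^{abc}v_{ab}\partial_c\phi$, which equals $-\tau\phi\,\cR^{(1)}$ after integrating by parts. The limiting Lagrangian density is
\begin{equation}\label{dec}
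\begin{split}
8\pi G\,\mathcal L={}&-\frac1{2\alpha}(\sqrt{-g}\,\cR)^{(2)}+\frac1{2\mu}B^a\cdot\curl B_a+2\tau\,\xi\cdot\curl\xi\\
&-\tau\phi\,\cR^{(1)}-4\tau n(\partial\phi)^2+2\tau(\partial\phi)^2\Box\phi .
\end{split}
\end{equation}
Every gauge symmetry of~\eqref{dec} descends from an exact one. After gauge fixing, the propagators therefore have a regular limit together with the vertices.

Under the shift $k_{\mu\nu}\to k_{\mu\nu}+\psi\eta_{\mu\nu}$,
\begin{equation}
(\sqrt{-g}\,\cR)^{(2)}\to(\sqrt{-g}\,\cR)^{(2)}+\psi\cR^{(1)}+2(\partial\psi)^2,\qquad \cR^{(1)}\to\cR^{(1)}-4\Box\psi .
\end{equation}
The choice $\psi=-2\alpha\tau\phi$ removes the mixing and adds $4\alpha\tau^2(\partial\phi)^2$. The fields $k$, $B$ and $\xi$ are then free and carry no local degree of freedom. Using $M=\alpha\tau-n$, we are left with a cubic Galileon,
\begin{equation}\label{gal}
I_\phi=\frac{c_*}{3\pi l^2}\int d^3x\,\Big[2M(\partial\phi)^2+(\partial\phi)^2\Box\phi\Big],\qquad c_*\equiv\frac{3l^2\tau}{4G}=\frac{3\mu l^2b^2}{4G\alpha^2}.
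\end{equation}

This result can be checked in two ways. First, $\phi$ has positive energy when $\mu M<0$, which is the no-ghost condition found in~\cite{MMG} for a non-tachyonic graviton. Second, contracting the last of eqs.~\eqref{eom} with $e$, and using the symmetry of $p$, gives the exact constraint
\begin{equation}
4M[p]=\alpha\big([p]^2-p_{\mu\nu}p^{\mu\nu}\big).
\end{equation}
To leading order $-\alpha p=g^{-1}Dg$, so $p_{\mu\nu}=-2\partial_\mu\partial_\nu\phi/\alpha$. The constraint becomes $2M\Box\phi+(\Box\phi)^2-(\partial_\mu\partial_\nu\phi)^2=0$, which is the field equation of~\eqref{gal}.

The interaction cannot be redefined away. Let $X=(\partial\phi)^2$. The redefinition $\phi\to\phi+X/4M$ replaces the cubic term in the bracket by $X\Box X/8M$, up to quartic terms proportional to $\Box\phi$ and terms of higher order. After normalizing $\phi$ and using $s^3+t^3+u^3=3stu$, we find the leading high-energy four-graviton tree amplitude
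\begin{equation}\label{amp}
\mathcal A=\frac{9\pi l^2}{64\,c_*M^3}\,stu=\frac{3\pi G\alpha^2}{16\,\mu b^2M^3}\,stu .
\end{equation}
Partial waves in three dimensions are of order $\mathcal A/\sqrt s$. They become of order one when $\sqrt s$ is of order $\Lambda_s$, where
\begin{equation}\label{Ls}
(\Lambda_sl)^5\equiv c_*\,|lM|^3 .
\end{equation}

To express this in terms of boundary data, let $c_0=-3l/2G\alpha$, so that $z_\pm=1-c_\pm/c_0$. Since $c_+-c_-=3/\mu G$, eqs.~\eqref{ids} give, for $c_\pm\neq0$,
\begin{equation}
b^2=\frac{(l^2M^2-1)(c_+-c_-)^2}{4c_+c_-},\qquad c_0=\frac{2c_+c_-}{c_++c_--lM(c_+-c_-)},
\end{equation}
and therefore
\begin{equation}\label{cstar}
c_*=\frac{b^2c_0^2}{c_+-c_-}=\frac{(l^2M^2-1)\,c_+c_-(c_+-c_-)}{[c_++c_--lM(c_+-c_-)]^2}.
\end{equation}
Setting $lM=1-\Delta$ yields eq.~\eqref{main}.

At the chiral point $z_+=b^2$, so $c_0=c_+/(1-b^2)$. The first form of~\eqref{cstar} then gives
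\begin{equation}
(\Lambda_sl)^5\big|_{c_-=0}=\frac{b^2}{(1-b^2)^2}\;c_+ .
\end{equation}
The scale is set by the central charge that does not vanish. It lies far above $1/l$ when $c_+$ is large at fixed $b$, in agreement with section~\ref{s4}. The bulk mode is still a ghost there~\cite{redux}, but it is weakly coupled.

Two other limits agree with known facts. The amplitude~\eqref{amp} vanishes for $\alpha\to0$, as it must, because the TMG amplitude grows only linearly with energy~\cite{HHS}. The scale $\Lambda_s$ vanishes at the merger point $M=0$, where MMG has a linearization instability~\cite{redux}.

\section{Left-right asymmetric regime}\label{s6}

The asymmetric limit of~\cite{PS} is $C\to-\infty$ with $\alpha<0$, $\sigma$ and $l$ fixed. It lies in the unitary region. In this limit $\mu l\to0$ and $z_-=b^2/z_+\to0$, so $c_-/c_0\to1$ and $lM\to-1$. Eqs.~\eqref{ids}, \eqref{Ls} and~\eqref{cstar} give
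\begin{equation}\label{asym}
\Delta-2\simeq2b^2\,\frac{c_-}{c_+},\qquad (\Lambda_sl)^5\simeq c_*\simeq b^2\,\frac{c_-^2}{c_+}.
\end{equation}
However large $c_-$ is, $\Lambda_s$ falls below the AdS scale when $c_+$ is large enough.

It was observed in~\cite{PS} that all coefficients of the action stay finite after $f_-$ is rescaled. The propagator, however, does not. The quadratic Lagrangian of $p$ is $\frac12K\,p\cdot E_3$, with $K=1/\mu\Sigma_+\Sigma_-$~\cite{MMG}. By the last of eqs.~\eqref{noether}, the response of $\bar e\cdot p$ to a source contains the factor
\begin{equation}
\frac1{K(M^2-l^{-2})}=\frac1{\mu b^2}.
\end{equation}
This factor is finite at the chiral point and diverges in the asymmetric limit.

The flat-space amplitude~\eqref{amp} applies only at energies well above $1/l$, so it is useful to see the strong coupling directly in $AdS_3$. The action obtained from~\eqref{L2} is
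\begin{equation}\label{Ic}
I=\frac{c_0}{24\pi l}\int\Big(\cR+\frac2{l^2}\Big)\vol+\frac{c_+-c_-}{48\pi}\int\CS(\varpi)+\frac{c_*}{6\pi l^2}\int\big([\varpi-\Omega]+2n\big)\vol .
\end{equation}
We take the asymmetric limit together with $G\to0$, keeping $c_*$ fixed. Then $c_-\to\infty$, $c_+\simeq b^2c_-^2/c_*$, and $n\to1/l$. We keep $\theta$ finite and normalize the other fields canonically, so that $k\sim c_0^{-1/2}$ and $B\sim(c_+-c_-)^{-1/2}$.

The linear terms of~\eqref{Ic} cancel. Its first two terms reduce to linearized Einstein gravity and linearized Chern-Simons theory, and the rest of the third term vanishes. In~\eqref{Ltheta} we have $w\to0$, and the metric becomes that of $AdS_3$. As in section~\ref{s5}, no new gauge symmetry appears. The only interacting field is $\theta$, with action
\begin{equation}\label{sigma}
I_\theta=\frac{c_*}{3\pi l^2}\int_{AdS_3}\Big[\theta\cdot\curl\theta-\frac2l\,\theta^2+2\sqrt{1+\theta^2}\;\nabla\!\cdot\theta\Big]\vol .
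\end{equation}
This is a first-order sigma model on $SL(2,\mathbb{R})$, and its loop-counting parameter is $1/c_*$.

The quadratic part of~\eqref{sigma} describes a self-dual vector~\cite{TPvN} with conformal weights $(2,1)$. These are the weights of the divergence of the spin-two boundary operator, which becomes a separate primary as $\Delta\to2$. At short distances, setting $\theta=\nabla\phi$ gives back~\eqref{gal} with $lM=-1$.

\subsection{The two-particle binding energy}

We now show that $1/c_*$ appears in the spectrum, using Hamiltonian perturbation theory in AdS as in~\cite{FKPS}. Set $l=1$ and $F=c_*/3\pi$. Up to a total derivative, the interaction in~\eqref{sigma} is $F\theta^2\,\nabla\!\cdot\theta+O(\theta^5)$. The redefinition $\theta=V-\frac14\nabla(V^2)$ removes the cubic term and gives
\begin{equation}\label{quartic}
I_\theta=F\int\Big[V\cdot\curl V-2V^2+\frac18\big(\nabla (V^2)\big)^2-\frac12\,V\!\cdot\!\nabla(V^2)\;\nabla\!\cdot V+O(V^5)\Big]\vol .
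\end{equation}
The free equation $\curl V=2V$ implies $\nabla\!\cdot V=0$, so only the first quartic term contributes at order $1/F$.

In global coordinates $e^0=\cosh\rho\,dt$, $e^1=d\rho$ and $e^2=\sinh\rho\,d\varphi$. The mode of lowest energy is
\begin{equation}
U=f\,\big(e^1-i\cosh\rho\;e^2-i\sinh\rho\;e^0\big),\qquad f=\mathcal N\,\frac{e^{-3it-i\varphi}}{\cosh^4\rho}.
\end{equation}
Indeed $dU=2f\,(i\cosh\rho\;e^1\wedge e^0+i\sinh\rho\;e^1\wedge e^2-e^0\wedge e^2)$, which is the statement $\curl U=2U$. The mode obeys $U\cdot U=0$ and $U\cdot U^*=2|f|^2$.

Write $V=aU+a^\dagger U^*+\dots$. The kinetic term $F(V_\varphi\dot V_\rho-V_\rho\dot V_\varphi)$ reduces to the canonical $ia^\dagger\dot a$ when
\begin{equation}
8\pi F\mathcal N^2\int_0^\infty\frac{\sinh\rho}{\cosh^7\rho}\,d\rho=1,\qquad\mbox{that is,}\qquad \mathcal N^2=\frac3{4\pi F}.
\end{equation}
On this mode $V^2=2(U\cdot U^*)\,a^\dagger a$ is independent of time, and $U\cdot U^*=3/(2\pi F\cosh^8\rho)$.

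The state with two quanta in the mode $U$ is the only two-particle state of energy $6$. To first order, its energy shift is minus the expectation value of the quartic Lagrangian. Self-contractions only renormalize the one-particle energy $\mathcal E_1$, and $\langle a^{\dagger2}a^2\rangle=2$. The binding energy is therefore
\begin{equation}
\begin{split}
\mathcal E_2-2\mathcal E_1&=-2\pi F\int_0^\infty d\rho\,\sinh\rho\cosh\rho\,\big[\partial_\rho(U\cdot U^*)\big]^2\\
&=-\frac{288}{\pi F}\int_0^\infty\frac{\sinh^3\rho}{\cosh^{17}\rho}\,d\rho .
\end{split}
\end{equation}
The last integral equals $\frac1{14}-\frac1{16}=\frac1{112}$. Restoring $l$, we find at leading order in $1/c_*$
\begin{equation}\label{binding}
l\,(\mathcal E_2-2\mathcal E_1)=-\frac{54}{7c_*}=-\frac{54}{7(1+\sigma\alpha)^2}\;\frac{c_+}{c_-^2}.
\end{equation}
In a dual CFT this is the anomalous dimension of a double-trace operator, so it does not depend on the gauge or on the choice of fields.

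We conclude that large central charges are not enough to make MMG semiclassical. In the asymmetric regime, perturbation theory around $AdS_3$ also requires
\begin{equation}
c_+\ll(1+\sigma\alpha)^2\,c_-^2,\qquad\mbox{equivalently}\qquad(\Delta-2)\,c_-\gg1 .
\end{equation}
An arbitrarily large ratio $c_+/c_-$ at fixed $c_-$ can still be weakly coupled if one keeps $\Delta>2$ fixed instead of $\alpha$, since~\eqref{cstar} then gives $c_*\to(1-2/\Delta)\,c_-$. Our analysis is perturbative, and it does not decide whether the theory exists for $c_*\lesssim1$. In the limit considered here, that question becomes the problem of quantizing the sigma model~\eqref{sigma} at strong coupling.

\end{document}
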